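\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\LP}{\mathcal{LP}^+}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Pick functions\\ and zeros of Hankel transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} We show that the power series for a product of two Bessel functions
keeps all of its zeros real when its two numerator factors are replaced by arbitrary positive real functions.
This leads to a necessary and sufficient condition on a Pick function $\phi$, holomorphic for $\re s>-1/2$,
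for the series $\sum z^k/(k!\,\phi(0)\cdots\phi(k-1))$ to have only real zeros.
As an application, we solve Sokal's problem for ${}_pF_{p+1}$ hypergeometric functions of every order
with interlacing parameters and numerator parameters at least $1/2$:
membership in the Laguerre-P\'olya class is decided by one linear inequality.

\medskip

{\bf Keywords.} Hankel transform, hypergeometric function, Laguerre-P\'olya class, Pick function, positive real function.

\section{Introduction}
Our subject is the reality of the zeros of entire functions of the form
\begin{equation}\label{I1}
F_\phi(z)=\sum_{k=0}^\infty\frac{z^k}{k!\,\phi(0)\phi(1)\cdots\phi(k-1)},
\end{equation}
where $\phi$ is positive on $[0,\infty)$. The basic example is the hypergeometric function
\begin{equation}\label{I2}
\Phi(z)={}_pF_{p+1}\left[\begin{array}{c} a_1,\dots,a_p\\ b_0,b_1,\dots,b_p\end{array}\biggr|\,z\right],
\qquad \phi(s)=\frac{\prod_{j=0}^p(s+b_j)}{\prod_{i=1}^p(s+a_i)},
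\end{equation}
with positive parameters. If $a_i<b_i$ for $1\le i\le p$, repeated use of Euler's beta integral
exhibits it as the normalized Hankel transform
\begin{equation}\label{I3}
\Phi\left(-\frac{z^2}{4}\right)=\int_0^1t^{\nu+1/2}f(t)\,\bJ_\nu(zt)\,dt,\qquad \nu=b_0-1,
\end{equation}
of a positive kernel $f$, where $\bJ_\nu(z)=\Gamma(\nu+1)(z/2)^{-\nu}J_\nu(z)$.

The Laguerre-P\'olya class $\LP$ consists of the functions
$$Cz^me^{\beta z}\prod_j\left(1+\frac{z}{x_j}\right),\qquad C\in\mathbb{R},\quad\beta\ge0,\quad x_j>0,\quad\sum_j\frac1{x_j}<\infty,$$
with $m$ a nonnegative integer. It is closed under differentiation and locally uniform limits \cite[Ch.~VIII]{Le}.
By Hadamard's theorem, a nonzero entire function of order at most one with nonnegative Taylor coefficients
belongs to $\LP$ exactly when its zeros are all real.

Ki and Kim \cite{KK} determined when ${}_pF_p$ belongs to $\LP$. For ${}_pF_q$ with $p<q$, it is sufficient that
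the numerator parameters exceed distinct denominator parameters by nonnegative integers
(Richards \cite{Ri}, Kalmykov and Karp \cite{KaK}), and Sokal \cite{So} showed that integrality cannot be dropped.
He asked for the exact range of parameters, and expected that no simple formula describes all of it, even for ${}_1F_2$.
Sufficient conditions have been drawn from P\'olya's theorem \cite{P} on monotone kernels
by Karp and L\'opez \cite{KL} and by Zullo \cite{Z}. Cho, Chung and Park \cite{CCP} extended that theorem to Hankel
transforms and obtained open sets of parameters for ${}_1F_2$, a case pursued further in \cite{CCP2}.
Their monotonicity hypothesis excludes every kernel which tends to zero at $t=1$.

The same question has arisen for nonrational $\phi$. Konstantopoulos, Patie and Sarkar \cite{KPS} attached a series
\eqref{I1} to a spectrally negative L\'evy process and studied when it has the Lee-Yang property,
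that is, only real zeros. They found examples of both kinds.
Kabluchko and Marynych \cite{KM} recently settled the case $\phi(s)=(s+1)^\lambda$, which gives the Le Roy function.

We give an exact answer when $\phi$ is a Pick function, that is, when $\im\phi\ge0$ in the upper half-plane.
Two numbers govern it. The first is the constant $\Delta$ in $\phi(s)=C(s+\Delta+o(1))$ as $s\to\infty$,
with $\Delta=\infty$ if $\phi(s)=o(s)$. The second, $a_*$, is defined by requiring $-a_*$ to be the rightmost singularity of
$\phi(s)\phi(s+1)\cdots\phi(s+N)$ for large $N$. Theorem \ref{thmP} states that, if $a_*\ge1/2$, then
\begin{equation}\label{I4}
F_\phi\in\LP\quad\Longleftrightarrow\quad\Delta\le2a_*+\frac12 .
\end{equation}
The bound $a_*\ge 1/2$ cannot be lowered. It holds automatically in the setting of \cite{KPS},
so that \eqref{I4} decides the Lee-Yang property for all processes with completely monotone jumps.

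The function $\phi$ in \eqref{I2} is a Pick function when $b_0<a_1<b_1<\cdots<a_p<b_p$.
If moreover $a_1\ge1/2$ and $a_1-b_0$ is not an integer, then \eqref{I4} becomes
\begin{equation}\label{I5}
\Phi\in\LP\quad\Longleftrightarrow\quad\sum_{j=0}^pb_j-\sum_{i=1}^pa_i\le2a_1+\frac12 .
\end{equation}
The kernel in \eqref{I3} then behaves like $t^A$ at $t=0$ and like $(1-t)^B$ at $t=1$, where
$A=2a_1-b_0-1/2$ and $B=\sum_{i=1}^p(b_i-a_i)-1$, and \eqref{I5} reads $B\le A$.
In words, \emph{the zeros are all real if and only if the kernel vanishes no faster at $1$ than at $0$.}

The proof starts from the product formula \cite[\S 5.41]{Wa}
\begin{equation}\label{I6}
\bJ_{b-1}(z)\,\bJ_{b'-1}(z)=\sum_{k=0}^\infty\frac{(a)_k\,(a+1/2)_k}{k!\,(b)_k\,(b')_k\,(2a)_k}\,(-z^2)^k,\qquad b+b'=2a+1.
\end{equation}
We deform its numerator and show that two zeros of the approximating polynomials never collide.
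Kabluchko and Marynych \cite{KM} used this scheme, with an energy inequality for fractional powers of $z\,d/dz$.
Here a partial fraction identity turns a collision into the vanishing of a sum of two Pick forms,
much as in Popov's frequency criterion in control theory \cite{Po}. The argument loses nothing in the constants, which is why it reaches the exact boundary.

Section 2 contains the deformation theorem. The criterion \eqref{I4} is formulated in section 3, and its two halves are proved in sections 4 and 5.
Section 6 is devoted to hypergeometric functions. There we also treat the opposite arrangement $a_i<b_{i-1}$, for which we find the
boundary in the limit of large parameters. We do not solve Sokal's problem for arbitrary arrangements.
Throughout, $\theta=z\,d/dz$.

\section{Deformations of Bessel products}
A function $L$ is called \emph{positive real} if it is holomorphic with $\re L(w)>0$ for $\re w>0$ and is real on the positive axis.
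The case $L_1(w)=L_2(w)=w$ of the following theorem is the product \eqref{I6}.

\begin{theorem}\label{thmD}
Let $a,b,b'>0$ with $b+b'=2a+1$, and let $L_1,L_2$ be positive real functions. Then
\begin{equation}\label{D1}
F(z)=\sum_{k=0}^\infty\frac{z^k}{k!\,(b)_k\,(b')_k\,(2a)_k}\prod_{j=0}^{k-1}L_1(j+a)\,L_2\!\left(j+a+\frac12\right)
\end{equation}
is an entire function of the class $\LP$.
\end{theorem}

\subsection{Positive real functions}
Sums, positive multiples and reciprocals of positive real functions are positive real. For such functions the Herglotz representation takes the form
\begin{equation}\label{D2}
L(w)=\kappa w+\int_{[0,\infty)}\frac{w}{w^2+t^2}\,d\lambda(t)
\end{equation}
with $\kappa\ge0$ and a positive measure $\lambda$. Hence $L(w)=O(w)$ as $w\to+\infty$, and the series \eqref{D1} is entire.
The first lemma is Pick's classical inequality.

\begin{lemma}\label{lemPick}
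If $L$ is positive real, then for finitely many $u_j>0$ and real $r_j$,
$$\sum_{j,k}\frac{r_jr_k}{u_j+u_k}\,L(u_k)\ge0 .$$
\end{lemma}

\begin{proof}
By symmetry, twice the sum is the quadratic form of the kernel
$$\frac{L(u)+L(v)}{u+v}=\kappa+\int_{[0,\infty)}\frac{uv+t^2}{(u^2+t^2)(v^2+t^2)}\,d\lambda(t),$$
which is positive semidefinite.
\end{proof}

\begin{lemma}\label{lemMaj}
Let $\ell$ be a bounded integrable real function on $(0,\infty)$ such that $\ell\le2$ and $\int_0^u\ell(t)\,dt\ge0$ for all $u>0$. Then
$$L(w)=w\exp\int_0^\infty\frac{\ell(u)}{w+u}\,du$$
is positive real.
\end{lemma}

\begin{proof}
For $w=x+iy$ with $x,y>0$, we have
$$\arg L(w)=\arg w-\int_0^\infty\ell(u)\,\frac{y}{(x+u)^2+y^2}\,du .$$
The kernel decreases in $u$, so an integration by parts shows that the integral is nonnegative.
The kernel has total mass $\arg w$, so the integral is at most $2\arg w$. Therefore $|\arg L(w)|\le\arg w<\pi/2$.
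\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
Let $c_k$ be the coefficient of $z^k$ in \eqref{D1}, and put
$$P_n(x)=\sum_{k=0}^n(-n)_k\,(n+2a)_k\,c_k\,x^k,\qquad n\ge1 .$$
This polynomial has degree $n$ and its coefficients alternate in sign, so its real zeros are positive. We proceed in three steps.

\medskip
{\bf 1.} Suppose that $P_n$ has a multiple zero $x>0$. Let $h_k$ be the $k$th term of the sum $P_n(x)$, with $h_{n+1}=0$.
Then $\sum h_j=\sum jh_j=0$. If $Q$ is a polynomial of degree at most two, then $(Q(j)-Q(-w))/(j+w)$ is a polynomial of degree at most one in $j$.
This gives the partial fraction identity
\begin{equation}\label{D3}
\sum_{j=0}^n\frac{Q(j)\,h_j}{j+w}=Q(-w)\,H(w),\qquad H(w)=\sum_{j=0}^n\frac{h_j}{j+w}.
\end{equation}
Set
$$q_j=j(j+b-1)h_j,\qquad r_j=(n-j)h_j,\qquad u_j=j+a,\qquad v_j=j+a-\frac12 .$$
Since $j+k+2a=u_j+u_k=v_j+v_{k+1}$ and $b'=2a+1-b$, two applications of \eqref{D3} at $w=k+2a$ give
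\begin{equation}\label{D4}
\begin{aligned}
\sum_j\frac{q_j}{v_j+v_{k+1}}&=(k+2a)(k+b')\,H(k+2a),\\
\sum_j\frac{r_j}{u_j+u_k}&=(n+k+2a)\,H(k+2a).
\end{aligned}
\end{equation}
On the other hand, the formula for $h_{k+1}/h_k$ can be written as
$$\frac{q_{k+1}}{L_2(v_{k+1})}\,(k+2a)(k+b')+x\,r_k\,L_1(u_k)\,(n+k+2a)=0,\qquad0\le k\le n .$$
We multiply by $H(k+2a)$, insert \eqref{D4} and sum over $k$. As $q_0=0$, the result is
\begin{equation}\label{D5}
\sum_{j,k=1}^n\frac{q_jq_k}{v_j+v_k}\,\frac1{L_2(v_k)}+x\sum_{j,k=0}^n\frac{r_jr_k}{u_j+u_k}\,L_1(u_k)=0 .
\end{equation}
All nodes $u_j,v_j$ occurring here are positive, so both double sums are nonnegative by Lemma \ref{lemPick}.

\medskip
{\bf 2.} For $0\le\tau\le1$, let $P_{n,\tau}$ be the polynomial formed with the positive real functions $(1-\tau)L_i+\tau$ in place of $L_i$, $i=1,2$.
If $\tau>0$, the second double sum in \eqref{D5} is at least
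$$\tau\sum_{j,k}\frac{r_jr_k}{u_j+u_k}=\tau\int_0^1\Big(\sum_jr_jt^{u_j}\Big)^2\,\frac{dt}t>0,$$
because $r_0=n$. Hence $P_{n,\tau}$ has no multiple real zero when $0<\tau\le1$.
The set of $\tau\in(0,1]$ for which all zeros of $P_{n,\tau}$ are real is therefore both open and closed in $(0,1]$.

This set contains $\tau=1$. Indeed, $P_{n,1}$ arises from
$${}_2F_1(-n,\,n+2a;\,b;\,x)=\mathrm{const}\cdot P_n^{(b-1,\,b'-1)}(1-2x),$$
a Jacobi polynomial with real zeros, on multiplying the $k$th coefficient by $1/(b')_k$ and by $1/(2a)_k$.
By a theorem of Laguerre, multiplication by $1/(c)_k$ with $c>0$ preserves the reality of zeros \cite[Ch.~VIII]{Le}.
So the set is all of $(0,1]$, and on letting $\tau\to0$ we see that $P_n$ has only positive zeros.

\medskip
{\bf 3.} The coefficient of $z^k$ in $P_n(-z/n^2)$ tends to $c_k$ as $n\to\infty$ and lies between $0$ and $(1+2a)^kc_k$.
Thus $P_n(-z/n^2)\to F(z)$ locally uniformly, and $F\in\LP$.\qed

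\begin{remark}
The choice $a=1/2$, $b=b'=1$, $L_1(w)=(w+1/2)^\delta$, $L_2(w)=w^\delta$ with $|\delta|\le1$ shows that
$\sum z^k/(k!)^\lambda\in\LP$ for $2\le\lambda\le6$, and then for all $\lambda\ge2$ by Laguerre's theorem.
This special case is due to Kabluchko and Marynych \cite{KM}.
\end{remark}

\section{Pick functions and the Laguerre-P\'olya class}
Let $\mathcal P$ be the class of functions $\phi$ which are holomorphic in $\C\setminus(-\infty,0]$ and positive on $(0,\infty)$, and which satisfy
$\im\phi(s)\ge0$ for $\im s>0$ and $\phi(0):=\phi(0+)>0$. These are the complete Bernstein functions not vanishing at the origin.
We recall the following facts from \cite[Theorems 6.2, 6.10]{SSV}.

Each $\phi\in\mathcal P$ is nondecreasing on $[0,\infty)$, so that $F_\phi$ is entire of order at most one.
The quotient $\phi(s)/s$ is a Stieltjes function. In particular, it is nonincreasing on $(0,\infty)$ and bounded on the part $|\im s|\ge1$ of any vertical strip.
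Finally,
\begin{equation}\label{P1}
\phi(s)=\phi(1)\,s\,\exp\int_0^\infty\omega(t)\left(\frac1{s+t}-\frac1{1+t}\right)dt,\qquad0\le\omega\le1,
\end{equation}
where $\omega(t)=1-\pi^{-1}\arg\phi(-t+i0)$ almost everywhere. Conversely, every measurable $\omega$ with $0\le\omega\le1$ defines a complete Bernstein function in this way.

We call $\omega$ the \emph{density} of $\phi$ and put
$$\Delta=\int_0^\infty\omega(t)\,dt\in(0,\infty].$$
If $\Delta<\infty$, there is a constant $C>0$ with
\begin{equation}\label{P2}
\phi(s)=Cs\exp\int_0^\infty\frac{\omega(t)}{s+t}\,dt ,
\end{equation}
whence $\phi(s)=C(s+\Delta+o(1))$ as $s\to+\infty$.

With $\psi=\Gamma'/\Gamma$, the function
\begin{equation}\label{P3}
\gamma(s)=\frac{\phi(1)^{1-s}}{\phi(0)\,\Gamma(s)}\exp\left\{-\int_0^\infty\omega(t)\left[\psi(s+t)-\psi(1+t)-\frac{s-1}{1+t}\right]dt\right\}
\end{equation}
is holomorphic and zero free for $\re s>0$, the bracket being $O(t^{-2})$ at infinity.
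Up to a constant, it is the reciprocal of the generalized gamma function of Webster \cite{We}, also known as the Bernstein-gamma function \cite{PS}. By \eqref{P1},
\begin{equation}\label{P4}
\gamma(s)=\phi(s)\,\gamma(s+1),\qquad F_\phi(z)=1+\sum_{k=1}^\infty\frac{\gamma(k)}{k!}\,z^k .
\end{equation}
We define
$$a_*=\sup\big\{a\ge0:\ \gamma\text{ continues holomorphically to }\re s>-a\big\}\in[0,\infty].$$
Since $\gamma(s)=\phi(s)\cdots\phi(s+N)\,\gamma(s+N+1)$, this agrees with the description in the introduction.
In particular, $a_*\ge a$ whenever $\phi$ is holomorphic for $\re s>-a$.
For $t>0$, the shifted function $\phi(s+t)$ has density $1$ on $(0,t)$ and $\omega(\cdot-t)$ on $(t,\infty)$,
and its two constants are $\Delta+t$ and $a_*+t$.

The following is the main theorem of the paper.

\begin{theorem}\label{thmP}
Let $\phi\in\mathcal P$ and $a_*\ge1/2$. Then $F_\phi$ has only real zeros, or equivalently $F_\phi\in\LP$, if and only if
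\begin{equation}\label{P5}
\Delta\le2a_*+\frac12,
\end{equation}
where \eqref{P5} is regarded as true when $a_*=\infty$.
\end{theorem}

For example, let $\phi(s)=(s+a)^{1-\lambda}(s+c)^\lambda$ with $1/2\le a<c$ and $0<\lambda<1$. Then $a_*=a$ and $\Delta=a+\lambda(c-a)$, so that
$$\sum_{k=0}^\infty\frac{z^k}{k!\,(a)_k^{1-\lambda}\,(c)_k^{\lambda}}\in\LP\quad\Longleftrightarrow\quad\lambda(c-a)\le a+\frac12 .$$
Since $F_\phi^{(k)}=\gamma(k)F_{\phi(\cdot+k)}$, the theorem also counts the differentiations needed to remove all nonreal zeros.
If $1/2\le a_*<\infty$, then $F_\phi^{(k)}\in\LP$ exactly when $k\ge\Delta-2a_*-1/2$.

For the functions studied in \cite{KPS}, no restriction on $a_*$ is needed.

\begin{corollary}
Let $\Psi$ be the Laplace exponent of a possibly killed spectrally negative L\'evy process whose L\'evy measure has a completely monotone density, and let $\Psi(1)>0$. Then
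$$\mathcal J_\Psi(z)=\sum_{k=0}^\infty\frac{(-1)^kz^{2k}}{\Psi(1)\cdots\Psi(k)}$$
has only real zeros if and only if $\phi(s)=\Psi(s+1)/(s+1)$ satisfies \eqref{P5}.
\end{corollary}

\begin{proof}
The L\'evy density is a mixture of exponentials $e^{-tr}$. In the L\'evy-Khintchine formula, each of these contributes a real constant plus $-1/(t(t+u))$ to $\Psi(u)/u$.
The killing, drift and Gaussian terms contribute a nonnegative multiple of $-1/u$, a real constant and a nonnegative multiple of $u$.
Thus $\Psi(u)/u$ is a Pick function, holomorphic off $(-\infty,0]$. Hence $\phi\in\mathcal P$ and $a_*\ge1$, while $\mathcal J_\Psi(z)=F_\phi(-z^2)$.
\end{proof}

\section{Sufficiency and a transference principle}
Let $0<b\le a<\infty$ and let $m\ge0$ be an integer. We say that $\phi\in\mathcal P$ is of \emph{type} $(a,b,m)$ if there are disjoint unit intervals
$$(t_i,\,t_i+1),\qquad0<t_1<\cdots<t_m\le b-1,$$
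such that $\omega=0$ on these intervals and on $(b,a)$, while $\omega=1$ on the rest of $(0,a)$. Nothing is assumed about $\omega$ on $(a,\infty)$.

\begin{lemma}\label{lemType}
If $a$ is finite and $0<a\le a_*$, then $\phi$ is of type $(a,b,m)$ for some $b$ and $m$.
\end{lemma}

\begin{proof}
By \eqref{P4}, $\phi$ is meromorphic for $\re s>-a$ and real on the real axis. Since it is a Pick function with $\phi(0)>0$,
its zeros $-\zeta_i$ and poles $-\xi_i$ in this half-plane are simple and satisfy $0<\zeta_1<\xi_1<\zeta_2<\cdots$.
On $(0,a)$ we have $\omega(t)=1$ where $\phi(-t)>0$ and $\omega(t)=0$ where $\phi(-t)<0$.

Iterating \eqref{P4}, we find that the order of $\gamma$ at $-\xi_i$ equals
$$\#\{l\le i:\ \xi_i-\zeta_l\in\mathbb Z\}-\#\{l\le i:\ \xi_i-\xi_l\in\mathbb Z\},$$
and this must be nonnegative. If $\xi_l-\zeta_l\in\mathbb Z$ for all $l<i$, the contributions of these $l$ cancel, which forces $\xi_i-\zeta_i\in\mathbb Z$.
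By induction, every interval $(\zeta_i,\xi_i)$ has integer length. So there are finitely many of them, and they split into unit intervals.
We take $b$ to be the last $\zeta_i$ if no pole follows it, and $b=a$ otherwise.
\end{proof}

\begin{lemma}\label{lemBase}
Let $\phi$ be of type $(a,b,0)$ with $a\ge1/2$ and $\Delta\le2a+1/2$, and put $c=3a+1/2-b$. Then there is a positive real function $L$ such that
\begin{equation}\label{S1}
\phi(s)=\frac{(s+b)(s+c)}{L(s+a)},
\end{equation}
and $F_\phi\in\LP$.
\end{lemma}

\begin{proof}
Formula \eqref{P2} gives $\phi(s)=C(s+b)\exp\int_a^\infty\omega(t)(s+t)^{-1}dt$. Hence \eqref{S1} holds with
$$L(w)=\frac wC\,\exp\int_0^\infty\frac{\ell(u)}{w+u}\,du,\qquad\ell(u)=\mathbf 1_{(0,\,c-a)}(u)-\omega(a+u).$$
Since $0\le\omega\le1$ and $\int_a^\infty\omega(t)\,dt=\Delta-b\le c-a$, Lemma \ref{lemMaj} shows that $L$ is positive real.

Put $\alpha=a-1/2\ge0$, $\beta=a+1/2-b>0$ and $b'=2a+1-b$. The function
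$$L_2(w)=\frac{(w+\alpha)(w+\beta)}{w+\alpha+\beta}=w+\frac{\alpha\beta}{w+\alpha+\beta}$$
is positive real, and $L_2(s+a+1/2)=(s+2a)(s+b')/(s+c)$. With $L_1=L$, the series \eqref{D1} is therefore $F_\phi$, and Theorem \ref{thmD} applies.
\end{proof}

The transference principle of \cite{CCP} uses the fact that $\theta+t$ preserves $\LP$ for $t\ge0$.
To deal with the unit intervals, we need to apply $\theta+t$ to a function which may itself have nonreal zeros.
The usual argument with a common interlacing function permits this.

\begin{lemma}\label{lemT}
Let $G$ be an entire function of order at most one with positive Taylor coefficients, and let $d>0$.
If $\theta G$ and $(\theta+d)G$ belong to $\LP$, then so does $(\theta+t)G$ for $0\le t\le d$.
\end{lemma}

\begin{proof}
Put $U=\theta G$, $V=(\theta+d)G$ and $W=(\theta+d)U=\theta V$. The product representations of $U$ and $V$ show that
$W/U=d+zU'/U$ and $W/V=zV'/V$ have positive imaginary parts for $\im z>0$. Consequently
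$$\frac{(\theta+t)G}W=\left(1-\frac td\right)\frac UW+\frac td\,\frac VW$$
has negative imaginary part there, and $(\theta+t)G$ has only real zeros.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thmP}]
We claim that $F_\phi\in\LP$ whenever $\phi$ is of type $(a,b,m)$ with $a\ge1/2$ and $\Delta\le2a+1/2$.
For $m=0$ this is Lemma \ref{lemBase}. Let $m\ge1$, assume the claim for $m-1$, and put
$$t=t_m,\qquad\phi_0(s)=\phi(s)\,\frac{s+t+1}{s+t},\qquad G=F_{\phi_0}.$$
The density of $\phi_0$ is $\omega+\mathbf 1_{(t,t+1)}$, so $\phi_0\in\mathcal P$. A comparison of coefficients gives
$$(\theta+t)G=t\,F_\phi,\qquad(\theta+b-1)G=(b-1)\,F_{\phi_1},\qquad\theta G=\frac{z}{\phi_0(0)}\,F_{\phi_2},$$
where $\phi_1$ and $\phi_2$ are as follows.
\begin{itemize}
\item $\phi_1(s)=\phi_0(s)(s+b-1)/(s+b)$ is of type $(a,\,b-1,\,m-1)$, and its density has total mass $\Delta$.
\item $\phi_2(s)=\phi_0(s+1)$ is of type $(a+1,\,b+1,\,m-1)$, and its density has total mass $\Delta+2\le2(a+1)+1/2$.
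\end{itemize}
The induction hypothesis applies to both. As $0<t\le b-1$, Lemma \ref{lemT} proves the claim.

If $a_*<\infty$, we apply the claim with $a=a_*$, as Lemma \ref{lemType} allows.
If $a_*=\infty$, let $\phi^{[N]}$ be defined by \eqref{P1} with the density $\omega\mathbf 1_{(0,N)}$, $N\ge1$.
It is of type $(N,b,m)$ for some $b,m$, and its density has mass at most $N$, so $F_{\phi^{[N]}}\in\LP$.
As $N\to\infty$, the nondecreasing functions $\phi^{[N]}$ tend to $\phi$ pointwise on $[0,\infty)$.
Hence $F_{\phi^{[N]}}\to F_\phi$ locally uniformly, and $F_\phi\in\LP$.
\end{proof}

\section{Necessity and Mellin transforms}
In this section we put $g(x)=F_\phi(-x)$ and assume, for a contradiction, that
$$F_\phi\in\LP,\qquad\frac12\le a_*<\infty,\qquad\Delta>2a_*+\frac12 .$$
The reality of the zeros will force $g$ to decay so fast that $\gamma$ continues beyond $\re s=-a_*$.

\subsection{The Mellin-Barnes integral}
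Write $s=\sigma+iy$ and $M(s)=\Gamma(-s)\gamma(s)$.

\begin{lemma}\label{lemM}
For each finite $D<\Delta$, there is a constant $C$ such that
\begin{equation}\label{N1}
|M(s)|\le C\,|y|^{-2\sigma-D}\qquad(-a_*<\sigma\le2,\ |y|\ge1).
\end{equation}
Moreover, for $x>0$ and $0<\sigma<1$,
\begin{equation}\label{N2}
g(x)=1+\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}M(s)\,x^s\,ds .
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma>0$, formula \eqref{P3} gives
\begin{equation}\label{N3}
|\gamma(s)\Gamma(s)|=\gamma(\sigma)\Gamma(\sigma)\exp\left\{-\int_0^\infty\omega(t)\big[\re\psi(s+t)-\psi(\sigma+t)\big]dt\right\}.
\end{equation}
The bracket is nonnegative, by the partial fraction expansion of $\psi$. It equals $\log|y|+O(1)$ for $1\le\sigma\le2$, $|y|\ge1$ and bounded $t$.
Thus $\gamma(s)\Gamma(s)=O(|y|^{-D})$ for $1\le\sigma\le2$. The relation
$$\gamma(s)\Gamma(s)=\frac{\phi(s)}s\,\gamma(s+1)\Gamma(s+1)$$
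carries this bound to $-a_*<\sigma\le2$. Since $\Gamma(-s)/\Gamma(s)=O(|y|^{-2\sigma})$ in vertical strips, \eqref{N1} follows.
We may take $D>1$, so the integral in \eqref{N2} converges absolutely.

By \eqref{N3}, the line of integration can be moved to $\sigma=n+1/2$, $n\ge1$. The poles which are crossed contribute $\sum_{k=1}^n\gamma(k)(-x)^k/k!$. On the new line,
$$\left|\frac{\Gamma(-s)}{\Gamma(s)}\right|=\frac1{|s|}\prod_{j=0}^{n-1}\frac1{(j+1/2)^2+y^2}\le\frac{C}{\Gamma(n+1/2)^2\,(1+y^2)} .$$
As $\gamma(n+1/2)\le\gamma(1/2)\,\phi(0)^{-n}$, the remaining integral tends to zero when $n\to\infty$.
\end{proof}

In particular, $g(x)=O(\sqrt x\,)$ as $x\to\infty$.

\subsection{Gaps between zeros}
No asymptotic expansion of $g$ is at hand for general $\phi$. We use Pick's inequality once more to show that $g$ has to oscillate.

\begin{lemma}\label{lemGap}
Let $\Delta<\infty$ and $0<\epsilon<1/2$. For all large $x$, the function $g$ has a zero in $[x,\,x+x^{1/2+\epsilon}]$.
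\end{lemma}

\begin{proof}
Fix an integer $k$ with $k\epsilon>\Delta/2+2$, so that $k>\Delta+4$.

\smallskip
{\bf 1.} We first show that there is $\delta>0$ with
\begin{equation}\label{N4}
\max_{k\le j\le k+2}|g^{(j)}(x)|\ge\delta\,x^{-(k+\Delta+3)/2}\qquad(x\ge1).
\end{equation}
Put $a=(k+\Delta)/2$, so that $1/2<a<k$. The function $\phi(\cdot+k)$ is of type $(a,a,0)$ and its density has mass $2a$.
It therefore has the form \eqref{S1} with $b=a$ and $c=2a+1/2$.
Let $h_j$ be the $j$th term of the Maclaurin series of $g^{(k)}(x)$, and let $u_j=j+a$, $v_j=j+a-1/2$ as before. Then
$$T(v_{j+1})\,h_{j+1}=-x\,L(u_j)\,h_j,\qquad T(v_0)=0,$$
where
$$T(v)=\left(v-a+\frac12\right)\left(v-\frac12\right)(v+a)=v^3+e_1v+e_0,\qquad e_0=\frac{a(2a-1)}4>0 .$$
We multiply by $h_i/(i+j+2a)$ and sum over $i,j\ge0$. All series converge absolutely, and Lemma \ref{lemPick} gives
$$\sum_{i,j}h_ih_j\,\frac{T(v_i)+T(v_j)}{v_i+v_j}=-2x\sum_{i,j}\frac{h_ih_j}{u_i+u_j}\,L(u_j)\le0 .$$
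In terms of $S_r=\sum_jv_j^rh_j=(\theta+a-1/2)^rg^{(k)}(x)$, this inequality reads
$$S_1^2-2S_0S_2-e_1S_0^2\ge2e_0\sum_{i,j}\frac{h_ih_j}{v_i+v_j}=2e_0\,x^{1-2a}\int_0^xg^{(k)}(t)^2\,t^{2a-2}\,dt .$$
For $x\ge1$, one of $|S_0|,|S_1|,|S_2|$ thus exceeds a fixed positive multiple of $x^{1/2-a}$.
Each of them is at most a constant times $x^2\max_{k\le j\le k+2}|g^{(j)}(x)|$, and \eqref{N4} follows.

\smallskip
{\bf 2.} Suppose that $g$ has no zero in $I=[x,\,x+x^{1/2+\epsilon}]$, where $x\ge1$.
Since $F_\phi^{(j)}\in\LP$, the quotient $g^{(j+1)}/g^{(j)}$ is strictly decreasing between its poles.
So $g^{(j+1)}$ has at most one more zero in $I$ than $g^{(j)}$, counting multiplicities, and $g^{(j)}$ has at most $j$ zeros in $I$.
Hence there is a subinterval, of length at least a fixed fraction of $|I|$, on which $g',\dots,g^{(k+2)}$ are all monotone.

If a function is bounded by $K$ on an interval of length $l$ and has a monotone derivative there, then this derivative is bounded by $8K/l$ on the middle half of the interval.
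We apply this observation $k+2$ times, starting from $g=O(\sqrt x\,)$. At the midpoint $x'$ of the subinterval we get
$$|g^{(j)}(x')|\le C\,x^{1/2-j(1/2+\epsilon)},\qquad j\le k+2,$$
with $C$ independent of $x$. By the choice of $k$, this contradicts \eqref{N4} when $x$ is large.
\end{proof}

\subsection{Proof of necessity in Theorem \ref{thmP}}
{\bf 1.} It suffices to find $\epsilon>0$ such that
\begin{equation}\label{N5}
\int_1^\infty g(x)^2\,x^{2(a_*+\epsilon)-1}\,dx<\infty .
\end{equation}
Indeed, Mellin inversion of \eqref{N2} gives, for $0<\sigma<1$,
$$M(s)=\int_0^1\big(g(x)-1\big)x^{-s-1}dx-\frac1s+\int_1^\infty g(x)\,x^{-s-1}dx .$$
By \eqref{N5} and the Cauchy-Schwarz inequality, the last integral is holomorphic for $\sigma>-a_*-\epsilon$.
Then $\gamma(s)=M(s)/\Gamma(-s)$ continues holomorphically to that half-plane, contrary to the definition of $a_*$.

\medskip
{\bf 2.} Let $\Delta<\infty$, and choose $0<\epsilon<1/4$ with $\Delta>2a_*+1/2+4\epsilon$.
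The function $sM(s)$ is holomorphic in the strip $1/2-a_*-2\epsilon\le\sigma\le1/2$.
By \eqref{N1}, it is $O(|y|^{2a_*+4\epsilon-D})$ there for every $D<\Delta$, so its $L^2$ norms on the vertical lines of the strip are bounded.
By \eqref{N2}, its inverse Mellin transform is $xg'(x)$. Plancherel's theorem on the left edge of the strip gives
$$\int_0^\infty g'(x)^2\,x^{2a_*+4\epsilon}\,dx<\infty .$$
For large $x$, Lemma \ref{lemGap} and the Cauchy-Schwarz inequality yield
$$g(x)^2\le x^{1/2+\epsilon}\int_x^{x+x^{1/2+\epsilon}}g'(t)^2\,dt .$$
We multiply by $x^{2(a_*+\epsilon)-1}$, integrate, and change the order of integration to obtain \eqref{N5}.

\medskip
{\bf 3.} Let $\Delta=\infty$. Now $D$ is arbitrary in \eqref{N1}, and we can move the line in \eqref{N2} to $\sigma=-a_*+1/8$.
Since $\gamma(0)=1$, the pole at the origin cancels the constant term. Hence
\begin{equation}\label{N6}
\theta^jg(x)=O\big(x^{-a_*+1/8}\big),\qquad j=0,1,2 .
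\end{equation}
From $F_\phi(z)=e^{\beta z}\prod(1+z/x_j)$ we get
\begin{equation}\label{N7}
(\theta g)^2-g\,\theta^2g=g^2\Big[\beta x+\sum_j\frac{xx_j}{(x-x_j)^2}\Big]\ge g^2\,V(x),
\end{equation}
where $V(x)=\beta x+\sum_jxx_j/(x+x_j)^2=\theta^2\log F_\phi(x)$. This is the variance of the probability distribution on the nonnegative integers
which is proportional to $w_k=\gamma(k)x^k/k!$.

We have $w_k/w_{k-1}=x/R_k$, where $R_k=k\phi(k-1)$ is increasing. The largest weight is thus $w_n$, where $R_n\le x<R_{n+1}$.
Since $\phi(s)/s$ is nonincreasing, $x=O(n^2)$ and
$$\frac{R_{n+j}}{R_n}\le\Big(1+\frac j{n-1}\Big)^2,\qquad\frac{w_{n+j}}{w_n}\ge\exp\Big(-\frac{j(j+1)}{n-1}\Big).$$
Summing over $j\le\sqrt n$, we see that every atom of the distribution has mass $O(n^{-1/2})$.
By Chebyshev's inequality, $V(x)$ is at least a fixed positive multiple of $n$, and hence of $\sqrt x$, for large $x$.
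Now \eqref{N6} and \eqref{N7} give $g(x)^2=O(x^{-2a_*-1/4})$, so \eqref{N5} holds for $\epsilon<1/8$.

This finishes the proof of Theorem \ref{thmP}.\qed

\section{${}_pF_{p+1}$ hypergeometric functions}
We return to the function $\Phi$ in \eqref{I2}, with $p\ge1$. It has order $1/2$ and therefore infinitely many zeros.

\subsection{Interlacing parameters}
\begin{theorem}\label{thmH}
Let $0<b_0<a_1<b_1<\cdots<a_p<b_p$. If all differences $a_i-b_{i-1}$ are integers, then $\Phi\in\LP$.
Otherwise, let $m$ be the first index for which $a_m-b_{m-1}$ is not an integer, and assume $a_m\ge1/2$, which is automatic for $m\ge2$. Then
\begin{equation}\label{H1}
\Phi\in\LP\quad\Longleftrightarrow\quad\sum_{j=0}^pb_j-\sum_{i=1}^pa_i\le2a_m+\frac12 .
\end{equation}
When the inequality fails, only finitely many zeros of $\Phi$ are real.
\end{theorem}

\begin{proof}
The function $\phi$ in \eqref{I2} has the form \eqref{P2}, where $\omega$ is the indicator function of $(0,b_0)\cup(a_1,b_1)\cup\cdots\cup(a_p,b_p)$.
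Thus $\Delta=\sum b_j-\sum a_i$ and
$$\gamma(s)=\frac{\mathrm{const}}{\Gamma(s+b_p)}\prod_{i=1}^p\frac{\Gamma(s+a_i)}{\Gamma(s+b_{i-1})}.$$
A factor for which $a_i-b_{i-1}$ is an integer is a polynomial with zeros in $(-a_i,0)$.
Hence $a_*=\infty$ in the first case, which is the one known from \cite{KaK,Ri}, and $a_*=a_m$ in the second. Theorem \ref{thmP} gives \eqref{H1}.
The last assertion follows from the classical expansion \cite[\S 16.11]{dlmf}, which yields
$$\Phi(-x)=Cx^{-a_m}\big(1+o(1)\big)+O\big(x^{1/4-\Delta/2}\big),\qquad C\ne0,$$
as $x\to\infty$.
\end{proof}

For instance, the function ${}_2F_3(5/2,\,4;\,1,\,3,\,c;\,z)$ with $c>4$ has only real zeros exactly when $c\le8$.

\begin{remark}
The bound $1/2$ in Theorems \ref{thmP} and \ref{thmH} is best possible. Let $p=1$, $0<b<a<1/2$ and $c=3a+1/2-b$, so that equality holds on the right of \eqref{H1}.
By the same expansion,
$$\frac{x^a\,{}_1F_2(a;b,c;-x)}{\Gamma(b)\Gamma(c)}=\frac1{\Gamma(b-a)\Gamma(c-a)}+\frac{\cos(2\sqrt x-\pi a)}{\sqrt\pi\,\Gamma(a)}+o(1).$$
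As $b\to0$, the modulus of the constant term divided by the amplitude of the cosine tends to
$$\frac{\Gamma(1/2)\,\Gamma(1+a)}{\Gamma(1-a)\,\Gamma(2a+1/2)}.$$
This exceeds $1$ by the strict convexity of $\log\Gamma$, because $1-a$ and $2a+1/2$ lie strictly between $1/2$ and $1+a$ and have the same sum as these.
For small $b$, therefore, only finitely many zeros are real.
\end{remark}

\subsection{Overlapping parameters}
Theorem \ref{thmD} also applies to Hankel transforms \eqref{I3} for which the intervals $(a_i,b_i)$ overlap.
For an interval $I$, let $|I|_t$ denote the length of $I\cap(0,t)$.

\begin{proposition}\label{propH}
Let $0<a\le a_i\le b_i$ for $1\le i\le p$, and let $0<b_0\le a+1/2$. If
$$\sum_{i=1}^p\big|(a_i,b_i)\big|_t\le\big|(a,\,2a)\big|_t+\big|(a+1/2,\,2a+1-b_0)\big|_t\quad\text{for all }t>0,$$
then $\Phi\in\LP$.
\end{proposition}

\begin{proof}
Lemma \ref{lemMaj} applies to
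$$\ell=\mathbf 1_{(0,\,a)}+\mathbf 1_{(1/2,\,a+1-b_0)}-\sum_{i=1}^p\mathbf 1_{(a_i-a,\,b_i-a)} .$$
Take for $L_1$ the resulting function, and take $L_2(w)=w$ and $b=b_0$. Then the series \eqref{D1} is $\Phi$.
\end{proof}

For $p=1$ and $a\ge1/2$, the proposition covers ${}_1F_2(a;b,c;z)$ when $b\le a+1/2$ and $a\le c\le3a+1/2-b$.
Lowering $c$ by integers with the operators $\theta+c-1$, we obtain all positive $b,c$ with
$$\min(b,c)\le a+\frac12,\qquad b+c\le3a+\frac12 .$$
This region contains the rectangles $\mathcal X_a$, $\mathcal X_a^*$ of \cite{CCP}.

\subsection{Large parameters}
Finally, let $a_1\le\cdots\le a_p$ and $b_0\le\cdots\le b_p$ be positive and satisfy
\begin{equation}\label{H2}
a_i<b_{i-1},\qquad1\le i\le p .
\end{equation}
In this arrangement the boundary is no longer linear. Put
$$\rho(\tau)=\sum_{j=0}^p\frac1{b_j-\tau}-\sum_{i=1}^p\frac1{a_i-\tau},\qquad\rho_*=\sup_{0<\tau<a_1}\tau\rho(\tau),$$
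and let $\Phi_N$ be the function \eqref{I2} with parameters $Na_i$, $Nb_j$, where $N>0$ is real.

\begin{theorem}
Assume \eqref{H2}.
\begin{itemize}
\item[\rm(i)] If $(\tau-1)\rho(\tau)\ge1$ for some $\tau$ with $1<\tau<a_1$, then $\Phi\in\LP$.
\item[\rm(ii)] If $\rho_*>1$, then $\Phi_N\in\LP$ for all large $N$.
\item[\rm(iii)] If $\rho_*<1$, then $\Phi_N$ has nonreal zeros for all large $N$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The function $\Phi$ is the series \eqref{D1} with $a=b=\tau-1/2$, $b'=\tau+1/2$ and
$$L_1(w)=w,\qquad L_2(w)=\frac{(w+1/2)(w+\tau-1)}{\phi(w-\tau)} .$$
The zeros and poles of $L_2$ are negative, so $\arg L_2$ is bounded and harmonic for $\re w>0$.
For $y>0$, we have $\arg L_2(iy)=\arctan2y-E(y)$, where
\begin{align*}
E(y)&=\sum_j\arctan\frac y{b_j-\tau}-\sum_i\arctan\frac y{a_i-\tau}-\arctan\frac y{\tau-1}=\int_0^\infty\frac{y\,\chi(u)}{u^2+y^2}\,du,\\
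\chi(u)&=\#\{j:\ b_j-\tau<u\}-\#\{i:\ a_i-\tau<u\}-\mathbf 1_{(\tau-1,\infty)}(u).
\end{align*}
It follows from \eqref{H2} that $E(y)<\pi/2$, that $\chi\le0$ to the left of $u_0=b_p-\tau$, and that $\chi\ge0$ to the right of $u_0$.
As $u^2/(u^2+y^2)$ increases with $u$,
$$E(y)\ge\frac{y\,u_0^2}{u_0^2+y^2}\int_0^\infty\frac{\chi(u)}{u^2}\,du=\frac{y\,u_0^2}{u_0^2+y^2}\left(\rho(\tau)-\frac1{\tau-1}\right)\ge0 .$$
Hence $|\arg L_2|<\pi/2$ on the imaginary axis. By the maximum principle $L_2$ is positive real, and Theorem \ref{thmD} applies.

(ii) Choose $\tau$ with $\tau\rho(\tau)>1$. The hypothesis of (i) for $\Phi_N$ at the point $N\tau$ is $(\tau-1/N)\rho(\tau)\ge1$, which holds for large $N$.

(iii) Suppose that $\Phi_N\in\LP$ along a sequence $N\to\infty$, and write
$$G_N(z)=\Phi_N(N^2z)=\prod_k\left(1+\frac z{x_k}\right),\qquad U_N(z)=\frac{\theta G_N(z)}{N\,G_N(z)}=\frac1N\sum_k\frac z{z+x_k}.$$
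Since $N^{-1}\sum1/x_k=\prod a_i/\prod b_j$, the functions $U_N$ are locally uniformly bounded in $\C\setminus(-\infty,0]$.
A subsequence converges to a function $U$ with $U(x)=O(x)$ for $x>0$. In the differential equation
$$\theta\prod_j(\theta+Nb_j-1)\,G_N=N^2z\prod_i(\theta+Na_i)\,G_N,$$
we divide by $N^{p+2}G_N$ and use $N^{-r}\theta^rG_N/G_N\to U^r$. This shows that, near the origin, $U$ is the inverse of
$$R(u)=u\,\phi(u)=u\,\frac{\prod_j(u+b_j)}{\prod_i(u+a_i)} .$$

For $0<\tau<a_1$, we have $R'(-\tau)=\phi(-\tau)\big(1-\tau\rho(\tau)\big)>0$. So $R$ maps $(-a_1,0]$ onto $(-\infty,0]$ with positive derivative,
and its inverse is holomorphic in a neighborhood of $(-\infty,0]$. Hence $U$ extends to an entire function.
Being algebraic, it is a polynomial. This is impossible, since $U$ is nonconstant and bounded on the negative axis.
\end{proof}

As an illustration, let all $a_i$ equal $\alpha$ and all $b_j$ equal $\beta$, where $\alpha<\beta$. The inequality $\tau\rho(\tau)>1$ becomes
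$$2\tau^2-\big[(p+2)\alpha-(p-1)\beta\big]\tau+\alpha\beta<0 .$$
For large $N$, the zeros of $\Phi_N$ are therefore all real if
$$(p-1)\beta+\sqrt{8\alpha\beta}<(p+2)\alpha,$$
and some of them are nonreal if the opposite strict inequality holds.

\end{document}
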